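# Dynamic Causal Effects from Heteroskedasticity and Skewness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask what changes in the volatility of an unobserved policy shock reveal when the economy is nonlinear, causal effects are heterogeneous, and the shock cannot be recovered from the data. The existing answers are negative. First, we show that the known impossibility theorem rests on symmetry of the shock. Given infinitely many volatility levels, a smooth shock density and a tail condition on the first stage, the distribution of all outcomes at every value of the shock is identified if and only if the shock is not symmetric about zero. Second, we give conditions under which neither the volatilities nor the shock distribution need be known. Third, we prove a local average treatment effect (LATE) theorem for instruments that shift only a variance. Such instruments create both compliers and defiers, but a ratio of second derivatives in inverse volatility has nonnegative weights. With bounded compliance thresholds, finitely many regimes, and sometimes three, give an exact LATE. Finally, we show that these LATEs can be estimated at the parametric or nearly parametric rate.

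**JEL Classification:** C14, C26, C32.

## 1 Introduction

Direct measures of structural shocks are scarce, but it is often known when a shock is more volatile than usual. Identification via heteroskedasticity turns this knowledge into an instrument [cf. Sentana and Fiorentini (2001), Rigobon (2003) and Lewis (2021)]. It is a standard way to estimate the effects of monetary policy [e.g., Nakamura and Steinsson (2018)]. Its justification is linear. For an ordinary instrumental variable (IV), Imbens and Angrist (1994) showed that a causal interpretation survives when linearity is dropped. We ask whether the same can be said of a variance instrument.

Recent work suggests that it cannot. Kolesár and Plagborg-Møller (2025) study a nonparametric model with known volatilities and a known symmetric shock distribution. They prove that the data can always be reproduced by an economy in which a positive and a negative shock have the same effect. They also show that non-Gaussianity alone has no identifying power. Casini, McCloskey, Rolla and Pala (2025) place Rigobon's estimand in a dynamic LATE framework and find that it need not be a weighted average of marginal effects. Both papers advise checking linearity.

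We establish four positive results. First, heteroskedasticity combined with any asymmetry of the shock identifies everything that observing the shock would identify. Second, this can be achieved with unknown volatilities and an unknown shock distribution. Third, there are explicit Wald-type estimands with nonnegative weights. Fourth, these can be estimated at or near the parametric rate.

A binary treatment shows the mechanism. Let the shock be $\sigma\epsilon$, where $\epsilon$ has density $k$, and suppose that a date is treated when the shock exceeds a latent threshold $\tau$. With $u=1/\sigma$, the probability of treatment is
$$
\mathbb P(\epsilon>u\tau)=\mathbb P(\epsilon>0)-k(0)\,\tau u-\tfrac12k'(0)\,\tau^2u^2-\cdots .
$$
The linear term changes sign with $\tau$, so higher volatility pushes some dates into treatment and others out of it. The quadratic term has the same sign for every date. It vanishes for a symmetric shock, as do all higher even terms. For a skewed shock it is typically present, even when the shock has mean zero.

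The first result extends this observation to the model of Kolesár and Plagborg-Møller (2025). We add smoothness of $k$ and a first-stage condition: large shocks either drive some observable far out or cease to matter. The distribution of the data is then analytic in $u$, including at $u=0$. Continuing it to negative $u$ reveals how the economy would behave under the mirror image of the shock. If the shock differs from its mirror image, the effects of positive and negative shocks can be separated. We impose no separability or monotonicity, and there may be any number of other shocks.

Earlier positive results for nonlinear models restrict the unobservables. Hyvärinen and Morioka (2016), Duffy and Mavroeidis (2026) and Virolainen (2026) work with shocks that can be recovered from the observables. Torgovitsky (2015) and D'Haultfœuille and Février (2015) allow instruments that change dispersion, but assume a triangular system with one unobservable per equation. Casini and McCloskey (2024) justify event studies under separability and an infinite variance ratio. Here the volatilities may lie in an arbitrarily short interval.

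The second result uses the tails of one observed variable to measure volatility. Under a unit-effect normalization for large shocks, the shock distribution is then identified as well. Without that normalization we still identify relative impulse responses, which are the objects that the linear theory delivers.

The third and fourth results concern the effect of the policy variable. The estimand is obtained by fitting polynomials in $1/\sigma$ to the mean outcome and the mean treatment, and dividing the quadratic coefficients. It requires no knowledge of $k$. Casini et al. (2025) document that the strength of a variance instrument changes over time, and they select the subsample in which it is strongest. In a nonlinear economy, differences in strength are themselves the source of identification.

Several of our tools are old. The first result is a completeness theorem for a scale family [cf. Newey and Powell (2003) and Hu and Shiu (2018)]. That the dilations of an entire function are complete when none of its Taylor coefficients vanishes goes back to Gelfond (1938). Our argument for Theorem 2.2 needs only asymmetry. Analytic continuation has been used for identification before [e.g., Arellano and Bonhomme (2017)]. The weighting formulas follow Angrist, Graddy and Imbens (2000) and Heckman and Vytlacil (2005). The estimator is a least squares extrapolation of the kind studied by Demanet and Townsend (2019).

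Section 2 presents the model and the main theorems. Section 3 treats LATEs and Section 4 their estimation. Section 5 concludes. All proofs are in the supplement.

## 2 Identification of Impulse Responses

Let $D_t$ be a policy variable and $Y_t$ an outcome. Collect $D_t,Y_t,\ldots,Y_{t+\bar h}$ and any other observed variables in $W_t\in\mathbb R^p$. Following Rambachan and Shephard (2021), let $W_t(e)$ be the value of this vector if the date-$t$ policy shock is set to $e$. The model is
$$
W_t(e)=\psi(e,U_t),\qquad W_t=W_t(e_t),\qquad e_t=\sigma(Z_t)\,\epsilon_t . \tag{2.1}
$$
The function $\psi$ is measurable and unknown. The random element $U_t$ has arbitrary dimension and contains all other past, present and future shocks. The instrument $Z_t\in\mathbf Z$ is observed, $\sigma(\cdot)$ is positive, and $\epsilon_t$ has density $k$. The leading case is $\mathbb E\epsilon_t=0$, so that the instrument does not move the mean of the shock.

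We drop the index $t$ when possible and write $D(e)$ and $Y_h(e)$ for components of $W(e)$. The object of interest is
$$
\nu_e=\text{the distribution of }W(e),\qquad e\in\mathbb R .
$$
It determines the impulse responses $\mathbb E[Y_h(e)-Y_h(e')]$ and all quantile responses. It is what a researcher would learn by observing the shock.

Two models are observationally equivalent if they give the same distribution of $W$ given $Z=z$ for every $z\in\mathbf Z$. A quantity is identified if it takes the same value in any two observationally equivalent models that satisfy the stated assumptions. When we call $\sigma(\cdot)$ or $k$ known, the two models must share it. The identification results can all be read conditionally on lagged data or other covariates.

### 2.1 Identification Conditions

**Assumption 2.1** (Independence). *$Z_t$, $\epsilon_t$ and $U_t$ are mutually independent, and the distribution of $(\epsilon_t,U_t)$ does not depend on $t$.*

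The instrument may be deterministic, such as calendar time. The assumption generalizes the requirement that only the variance of the policy shock changes. Variables that move the distribution of the other shocks must be conditioned on.

**Assumption 2.2** (Variation in volatility). *For some $\underline\sigma>0$, the function $\sigma(\cdot)$ takes infinitely many values above $\underline\sigma$.*

**Assumption 2.3** (First stage). *(i) $e\mapsto\nu_e$ is weakly continuous. (ii) For each $c>0$ there is a finite random variable $S_c\ge0$, a function of $U$, with the following property. On each of the half-lines $e>S_c$ and $e<-S_c$, either $W(e)$ is constant or $\|W(e)\|>c$ throughout.*

Which alternative applies may depend on $U$ and on the half-line. Individual paths $W(\cdot)$ may jump.

**Example 2.1.** Consider the simultaneous system
$$
Y_t=f(D_t,U_t),\qquad D_t=r(Y_t,U_t)+e_t,\qquad |r(Y_t,U_t)|\le V_t,
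$$
where $V_t$ is a function of $U_t$. The functions $f$ and $r$ are otherwise unrestricted. If the selected equilibrium is continuous in probability in the shock, Assumption 2.3 holds with $S_c=c+V_t$. It also holds in Rigobon's linear system.

**Example 2.2.** Let $D(e)=\mathbf 1\{e\ge\tau\}$ and $Y_h(e)=Y_h^*(D(e))$, and let $W$ consist of these variables. The threshold $\tau\in[-\infty,\infty]$ may depend on the potential outcomes in any way. Dates with $\tau=-\infty$ are always-takers, those with $\tau=\infty$ are never-takers, and the rest comply with the shock. If $\tau$ has no finite atom, Assumption 2.3 holds with $S_c=|\tau|$ for compliers and $S_c=0$ otherwise. A policy rate with a lower bound combines the two examples.

**Assumption 2.4** (Smoothness and tails). *One of the following holds.*

*(a) $k$ is bounded and real-analytic on $\mathbb R$, and each $S_c$ is bounded.*

*(b) $\epsilon=\epsilon_0+sN$, where $s>0$ and $N$ is standard normal and independent of $\epsilon_0$. For each $c$, $\mathbb E\exp(bS_c^2)<\infty$ for some $b>0$.*

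Part (a) covers the Gumbel, skew-normal and Azzalini skew-$t$ densities. In part (b) the distribution of $\epsilon_0$ is arbitrary and $s$ may be arbitrarily small. The tail condition applies to $S_c$, so the shock itself may have heavy tails.

### 2.2 Identification Results

#### 2.2.1 Known Volatilities

The first theorem does not require $k$ to be known.

**Theorem 2.1** (Reflection). *Let Assumptions 2.1–2.4 hold and let $\sigma(\cdot)$ be known. Then the distribution of $W(\sigma\epsilon)$ is identified for every real $\sigma$, including negative $\sigma$.*

No regime in the data has shock $-\sigma\epsilon$, yet the outcome of that experiment is determined. For a symmetric shock this adds nothing. For any other shock it supplies all the missing information.

**Theorem 2.2** (Identification under asymmetry). *Let Assumptions 2.1–2.4 hold and let $\sigma(\cdot)$ and $k$ be known.*

*(i) If $k$ is not an even function, then $\nu_e$ is identified for every $e\in\mathbb R$.*

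*(ii) If $k$ is even, two models are observationally equivalent if and only if they have the same $\nu_e+\nu_{-e}$ for every $e$.*

In case (ii), $\psi(e,U)$ and $\psi(-e,U)$ cannot be told apart. This is the obstruction found by Kolesár and Plagborg-Møller (2025). The theorem shows that under our assumptions it is the only one. In case (i) the joint distribution of $(Z,e,W)$ is identified.

**Corollary 2.1.** *In Example 2.2, let the outcomes be integrable and let the conditions of Theorem 2.2(i) hold. Then the following are identified:*

*(i) the share of compliers;*

*(ii) $\mathbb E[Y_h^*(1)-Y_h^*(0)\mid\tau\in I]$ for every interval $I\subseteq\mathbb R$ of positive probability;*

*(iii) the probability that date $t$ is a complier, given $(W_t,Z_t)$.*

The choice $I=\mathbb R$ gives the LATE of Imbens and Angrist (1994). Theorem 2.2 uses neither monotonicity nor exclusion, so their implications can be checked. For a binary treatment they require $\nu_e(D=1,Y_h\in\cdot)$ to be nondecreasing in $e$ and $\nu_e(D=0,Y_h\in\cdot)$ to be nonincreasing [cf. Kitagawa (2015)].

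Analyticity and Gaussian tails can be traded for a stronger form of asymmetry. Say that $\epsilon$ has a *lognormal factor* if $\epsilon=\epsilon_1\exp(\xi)$, with $\xi$ a nondegenerate normal variable independent of $\epsilon_1$. This is the case in the usual stochastic volatility model when $Z_t$ predicts volatility imperfectly.

**Proposition 2.1.** *Let Assumptions 2.1–2.3 hold and let $\sigma(\cdot)$ and $k$ be known. Suppose that each $S_c$ has a finite exponential moment, that $k$ has bounded derivatives of all orders, and that $k^{(\ell)}(0)\ne0$ for all $\ell\ge0$. If $\sigma(\cdot)$ is unbounded or $\epsilon$ has a lognormal factor, then $\nu_e$ is identified for every $e$.*

#### 2.2.2 Unknown Volatilities and Shock Distribution

Volatility can be measured if some observed variable responds proportionally to very large shocks. Let $X$ be a designated component of $W$, for instance the policy rate or a futures price.

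**Assumption 2.5** (Large shocks). *There is a random variable $A$, a function of $U$, with $\mathbb P(A\ne0)>0$ and $\mathbb E|A\epsilon|<\infty$. For each $\eta>0$ there is a finite $R_\eta$, also a function of $U$, such that*
$$
|X(e)-Ae|\le\eta|Ae|+R_\eta\quad\text{for all }e,
$$
*and $\mathbb P(R_\eta>x)=o\big(\mathbb P(|A\epsilon|>bx)\big)$ as $x\to\infty$, for every $b>0$.*

The assumption places no shape restriction on the response to shocks of ordinary size. The pass-through $A$ may depend on the causal effects and may be zero on some dates. In Example 2.1 it holds with $X=D$ and $A=1$ if $V_t$ is sub-Gaussian, $\epsilon$ is integrable, and $\exp(bx^2)\,\mathbb P(|\epsilon|>x)\to\infty$ for every $b>0$.

**Theorem 2.3.** *Let Assumptions 2.1–2.5 hold, with $\sigma(\cdot)$ and $k$ unknown. Normalize $\sigma(z_0)=1$ at one point $z_0\in\mathbf Z$.*

*(i) $\sigma(\cdot)$ is identified.*

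*(ii) If it is also assumed that $A\in\{0,1\}$, then $k$ is identified. If $k$ is not even, so is $\nu_e$ for every $e$.*

*(iii) Assume instead that $W(\cdot)$ is almost surely differentiable at zero, that $\|W(e)-W(0)\|\le L|e|$ with $\mathbb EL<\infty$, and that $\mathbb E[D'(0)]\ne0$. If $k$ is not even, then*
$$
\frac{\mathbb E[Y_h'(0)]}{\mathbb E[D'(0)]} \tag{2.2}
$$
*is identified at every horizon.*

Part (ii) identifies all impulse responses in Example 2.1 although $f$, $r$, $\sigma(\cdot)$ and $k$ are all unknown. It also makes asymmetry verifiable.

Part (iii) is the nonparametric counterpart of Rigobon's theorem. In the linear system, (2.2) at $h=0$ is the structural slope. More generally, suppose that $Y_h(e)=Y_h^*(D(e))$ with $Y_h^*$ differentiable and that $D'(0)\ge0$. Then (2.2) averages the marginal effects $Y_h^{*\prime}(D(0))$ with weights proportional to $D'(0)$.

#### 2.2.3 Failure of Identification

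Neither the infinite set of volatilities nor the tail condition can simply be removed from Theorem 2.2.

**Proposition 2.2.** *Fix $\sigma(\cdot)$ and a density $k$ as in Assumption 2.4.*

*(i) Let $\mathbf Z$ be finite and $\mathbb E\epsilon=0$. For every probability density $\omega$, there are two observationally equivalent models satisfying Assumptions 2.1, 2.3 and 2.4 in which $\int\omega(e)\frac{\mathrm d}{\mathrm de}\mathbb E[Y_0(e)]\,\mathrm de$ has opposite signs.*

*(ii) For any $\mathbf Z$, there are two observationally equivalent versions of Example 2.2, satisfying Assumptions 2.1 and 2.3, whose LATEs are $1$ and $-1$.*

Some smoothness of $k$ at zero is also needed. Stretching the positive half of a normal variable makes it asymmetric. The stretch can be absorbed into $\psi$, which returns us to the symmetric case.

## 3 Identification of LATE with a Variance Instrument

We now give explicit estimands for a bounded treatment, scaled to lie in $[0,1]$. Fix a horizon and omit it from the notation. Throughout this section $\sigma(\cdot)$ is known. Multiplying it by a constant leaves the ratios below unchanged.

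For $d\in(0,1]$, let $\tau(d)=\inf\{e:D(e)\ge d\}$ be the shock needed to bring the treatment to level $d$. Let $\mathcal C=\{d:|\tau(d)|<\infty\}$ be the random set of levels at which the date complies.

**Assumption 3.1** (Monotonicity and exclusion). *$D(\cdot)$ is nondecreasing, and $Y(e)=Y^*(D(e))$ with $Y^*$ absolutely continuous on $[0,1]$. Moreover, $\mathbb E\int_{\mathcal C}\tau(d)^2\,\mathrm dd>0$ and*
$$
\mathbb E\Big[|Y^*(0)|+\int_0^1|Y^{*\prime}(d)|\,\mathrm dd+\int_{\mathcal C}\tau(d)^2\big(1+|Y^{*\prime}(d)|\big)\,\mathrm dd\Big]<\infty .
$$

Monotonicity is required in the shock. It generally fails in the instrument. A discrete treatment is covered by interpolating $Y^*$ linearly.

For a weight function $w$, define
$$
\beta(w)=\frac{\mathbb E\int_{\mathcal C}w(\tau(d))\,Y^{*\prime}(d)\,\mathrm dd}{\mathbb E\int_{\mathcal C}w(\tau(d))\,\mathrm dd}.
$$
This is a convex average of complier effects whenever $w$ does not change sign. Write $\beta_2$ for the case $w(\tau)=\tau^2$. For a binary treatment,
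$$
\beta_2=\frac{\mathbb E[\tau^2\{Y^*(1)-Y^*(0)\}\mid\text{complier}]}{\mathbb E[\tau^2\mid\text{complier}]}.
$$
Let $m_Y(u)$ and $m_D(u)$ be the means of the outcome and the treatment when volatility equals $1/u$. Let $G(x)=\mathbb P(\epsilon>x)$.

**Theorem 3.1** (LATE). *Let Assumptions 2.1 and 3.1 hold. Suppose that $k$ has a bounded continuous derivative with $k'(0)\ne0$. Then $m_Y$ and $m_D$ extend to twice continuously differentiable functions on $[0,\infty)$, and*
$$
\frac{m_Y''(0)}{m_D''(0)}=\beta_2 . \tag{3.1}
$$
*The ratio is identified without knowledge of $k$ if Assumptions 2.2–2.4 hold. It is also identified if $\epsilon$ has a lognormal factor and $\sigma(\cdot)$ takes infinitely many values in a compact subset of $(0,\infty)$.*

The last case needs only second moments of the thresholds and one derivative of $k$. The condition $k'(0)\ne0$ typically holds when the mode of the shock differs from its mean of zero.

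With bounded thresholds, finitely many regimes are enough. Let $u_1,\ldots,u_J$ be distinct inverse volatilities, with maximum $\bar u$. A *contrast* is a vector $\lambda$ with $\sum_j\lambda_j=0$. We show in the supplement that
$$
\frac{\sum_j\lambda_jm_Y(u_j)}{\sum_j\lambda_jm_D(u_j)}=\beta(w_\lambda),\qquad w_\lambda(\tau)=\sum_j\lambda_jG(u_j\tau), \tag{3.2}
$$
whenever the denominator is nonzero. The left side is an ordinary IV estimand whose instrument is a function of the regime.

Suppose that $|\tau(d)|\le B$ on $\mathcal C$. Call a contrast *causal* if $w_\lambda$ has one strict sign on $0<|\tau|\le B$. With two regimes no contrast is causal, because $w_\lambda(\tau)w_\lambda(-\tau)\le0$. For $J\ge3$, define $\lambda^*$ by letting $\sum_j\lambda_j^*y_j$ be the coefficient of $u^2$ in the polynomial of degree less than $J$ through the points $(u_j,y_j)$. This contrast does not depend on $k$.

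**Theorem 3.2** (Finitely many regimes). *Let Assumptions 2.1 and 3.1 hold, with $|\tau(d)|\le B$ on $\mathcal C$.*

*(i) Let $J=3$. If $k'$ exists and has one strict sign on $[-\bar uB,\bar uB]$, then $\lambda^*$ is causal.*

*(ii) Suppose that $k$ extends holomorphically to a neighborhood of the complex disc $|x|\le5\bar uB$, with $|k'|\le M$ on the disc. Then for $J\ge3$,*
$$
\big|w_{\lambda^*}(\tau)+\tfrac12k'(0)\tau^2\big|\le2^{4-J}M\tau^2,\qquad|\tau|\le B .
$$
*In particular, $\lambda^*$ is causal if $k'(0)\ne0$ and $J>5+\log_2(M/|k'(0)|)$.*

*(iii) Let $k$ be real-analytic on $\mathbb R$ and let Assumption 2.2 hold. A causal contrast on finitely many of the available regimes exists if and only if $k$ is not even.*

Part (i) is a second difference across three volatility regimes. For a mean-zero Gumbel shock, it applies when the thresholds are within $0.45$ standard deviations of the shock in the calmest regime. Part (ii) covers thresholds of any bounded size when $k$ is entire, and the regimes may be spaced in any way. Part (iii) shows that asymmetry is exactly what a linear IV estimand needs, although the contrast may then depend on $k$ and $B$. There is no conflict with Proposition 2.2(i), where no bound on the thresholds is given.

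## 4 Estimation of LATE

We observe $(Y_{t+h},D_t,u_t)$ for $t=1,\ldots,T$, where $u_t=1/\sigma(Z_t)$.

**Assumption 4.1** (Weak dependence). *The $u_t$ are known and nonrandom. The covariance matrices of $(Y_{t+h})_{t\le T}$ and $(D_t)_{t\le T}$ have eigenvalues bounded uniformly in $T$.*

With finitely many regimes, let $\widehat\beta_\lambda$ be the left side of (3.2) computed from regime averages. With continuously varying volatility, regress $Y_{t+h}$ and $D_t$ on $(1,u_t,\ldots,u_t^n)$ by least squares, with
$$
n=\lceil2\log T/\log\log T\rceil .
$$
Let $\widehat\beta_2$ be the ratio of the two coefficients on $u_t^2$.

**Theorem 4.1.** *Let Assumptions 2.1, 3.1 and 4.1 hold, with $|\tau(d)|\le B$ on $\mathcal C$.*

*(i) Let $\lambda$ be a fixed causal contrast, and let each of its regimes contain a fraction of the sample bounded away from zero. Then $\widehat\beta_\lambda-\beta(w_\lambda)=O_{\mathbb P}(T^{-1/2})$.*

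*(ii) Let $\epsilon=\epsilon_0+sN$ as in Assumption 2.4(b), with $k'(0)\ne0$. Let the $u_t$ lie in a fixed compact interval $I\subset(0,\infty)$ of positive length. Suppose that for some $c>0$, every subinterval $I'$ of length at least $T^{-1/4}$ contains at least $cT|I'|$ of them. Then, for some constant $C$,*
$$
\widehat\beta_2-\beta_2=O_{\mathbb P}\big(T^{-1/2+C/\log\log T}\big).
$$

The design condition in (ii) holds when $u_t$ is a Lipschitz function of $t/T$ with range $I$. The estimator uses none of $k$, $s$ and $B$. Although (3.1) is evaluated at infinite volatility, the exponent of the rate tends to $1/2$ for any fixed range of volatilities.

The constants can be large when that range is narrow or the shock is nearly symmetric. For a fixed causal contrast this is an ordinary weak instrument problem in a just-identified model, to which Anderson–Rubin inference applies under the usual central limit conditions.

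## 5 Conclusions

Under smoothness and first-stage conditions, symmetry of the shock is the only obstacle to nonparametric identification via heteroskedasticity. An asymmetric shock with rich variation in volatility identifies the same causal distributions as an observed shock. For bounded treatments with bounded thresholds, finitely many regimes give an IV estimand with a LATE interpretation.

The results have limits. They do not rescue the two-regime estimator. Theorems 2.1–2.3 rely on analytic continuation, and we give no convergence rate for $\nu_e$ or for (2.2). The rates in Section 4 concern bounded treatments with known volatilities.

# Supplement

## S.A Mathematical Proofs

A tilde marks objects from a second, observationally equivalent model. The letter $C$ denotes constants that may change from line to line. We repeatedly use the identity theorem: a real-analytic function on an open interval vanishes identically if its zeros accumulate inside the interval.

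### S.A.1 Proofs of the Results of Section 2

#### Preliminary Lemmas

Let $g:\mathbb R^p\to\mathbb R$ be continuous and vanish outside the ball of radius $c$. Put $\Psi(e)=\mathbb E[g(W(e))]$. Under Assumption 2.3(i), $\Psi$ is bounded and continuous. Such functions $g$ determine a distribution, so it suffices to work with one at a time.

**Lemma S.1.** *Let Assumption 2.3 hold with $\mathbb ES_c<\infty$. The limits $\Psi_\pm=\lim_{e\to\pm\infty}\Psi(e)$ exist, and*
$$
\rho(e)=\Psi(e)-\Psi_+\mathbf 1\{e>0\}-\Psi_-\mathbf 1\{e<0\}
$$
*satisfies $|\rho(e)|\le2\|g\|_\infty\mathbb P(S_c\ge|e|)$. There are constants $a_+$ and $a_-$ such that*
$$
\mathbb E\Psi(\epsilon/u)=a_\pm+|u|F(u)\quad\text{for }\pm u>0,\qquad F(u)=\int k(ue)\rho(e)\,\mathrm de. \tag{S.1}
$$
*Under Assumption 2.4, $F$ is real-analytic on all of $\mathbb R$.*

*Proof.* On $e>S_c$, the function $g(W(e))$ is constant, either because $W(e)$ is constant or because $g$ vanishes there. The same is true on $e<-S_c$. This gives the limits and the bound on $\rho$.

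The variable $\epsilon/u$ has density $|u|k(ue)$, and the distribution of its sign depends only on the sign of $u$. This gives (S.1).

Under Assumption 2.4(a), $\rho$ has compact support. The density $k$ extends holomorphically to a complex neighborhood of any compact interval. Hence $F$ is holomorphic near every real $u$.

Under Assumption 2.4(b), $k$ is a mixture of normal densities with variance $s^2$. It is therefore entire, and
$$
|k(x+\mathrm iy)|\le(2\pi s^2)^{-1/2}\exp\{y^2/(2s^2)\}. \tag{S.2}
$$
Markov's inequality gives $|\rho(e)|\le C\exp(-be^2)$. The integral defining $F$ thus converges locally uniformly on the strip $|\operatorname{Im}u|<s\sqrt{2b}$, and $F$ is holomorphic there. $\square$

**Lemma S.2.** *Let $f$ and $\delta$ be bounded and integrable on $(0,\infty)$, with $f$ not almost everywhere zero. If $\int_0^\infty f(ux)\delta(x)\,\mathrm dx=0$ for all $u>0$, then $\delta=0$ almost everywhere.*

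*Proof.* Write $\mathcal Mf(\zeta)=\int_0^\infty x^{\zeta-1}f(x)\,\mathrm dx$. Both $\mathcal Mf$ and $\mathcal M\delta$ converge absolutely and are holomorphic on $0<\operatorname{Re}\zeta<1$. On a vertical line each is the Fourier transform of an integrable function of $\log x$. So each vanishes identically only if the underlying function is zero almost everywhere.

Multiply the hypothesis by $u^{\zeta-1}$ and integrate over $u$. Fubini's theorem gives $\mathcal Mf(\zeta)\,\mathcal M\delta(1-\zeta)=0$ on the strip. The zeros of $\mathcal Mf$ are isolated, so $\mathcal M\delta\equiv0$. $\square$

**Lemma S.3.** *If $\epsilon$ has a lognormal factor and $\Delta$ is bounded and measurable, then $u\mapsto\mathbb E\Delta(\epsilon/u)$ is real-analytic on $(0,\infty)$.*

*Proof.* The function equals $\mathbb E\,\Gamma(\xi-\log u)$, where $\Gamma(x)=\mathbb E\Delta(\epsilon_1\exp x)$ is bounded. The convolution of a bounded function with a normal density is entire. $\square$

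#### Proof of Theorem 2.1

By Assumption 2.1, $\mathbb E[g(W)\mid Z=z]=\mathbb E\Psi(\sigma(z)\epsilon)$. By Lemma S.1, the function
$$
H(u)=a_+-\tilde a_++u\{F(u)-\tilde F(u)\} \tag{S.3}
$$
is real-analytic on $\mathbb R$ and vanishes at every $u=1/\sigma(z)$. By Assumption 2.2, infinitely many of these points lie in $[0,1/\underline\sigma]$. Hence $H\equiv0$. It follows that $a_+=\tilde a_+$ and
$$
F(u)=\tilde F(u)\quad\text{for all real }u. \tag{S.4}
$$

Now consider $\mathbb E\Psi(\sigma\epsilon)-\mathbb E\tilde\Psi(\sigma\tilde\epsilon)$ as a function of $\sigma\in\mathbb R$. By (S.1) and (S.4), it equals zero for $\sigma>0$ and equals the constant $a_--\tilde a_-$ for $\sigma<0$. It is continuous at $\sigma=0$ because $\Psi$ and $\tilde\Psi$ are bounded and continuous. So it vanishes everywhere. $\square$

#### Proof of Theorem 2.2

Put $\Delta=\Psi-\tilde\Psi$ and $\delta=\rho-\tilde\rho$. The two models share $k$, so (S.4) says that $\int k(ue)\delta(e)\,\mathrm de=0$ for all real $u$. For $x>0$ define
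$$
k_\pm(x)=k(x)\pm k(-x),\qquad\delta_\pm(x)=\delta(x)\pm\delta(-x).
$$
Adding and subtracting the equations at $u$ and $-u$ gives
$$
\int_0^\infty k_\pm(ux)\delta_\pm(x)\,\mathrm dx=0,\qquad u>0 .
$$
All four functions are bounded and integrable. Since $k_+$ is not zero, Lemma S.2 gives $\delta_+=0$ almost everywhere.

(i) If $k$ is not even, then $k_-$ is not zero, and Lemma S.2 also gives $\delta_-=0$. Thus $\delta=0$ almost everywhere, and $\Delta$ is almost everywhere constant on each half-line. Being continuous, $\Delta$ is constant on $\mathbb R$. The constant is zero because $\mathbb E\Delta(\sigma(z)\epsilon)=0$.

(ii) From $\delta_+=0$ and continuity, $\Delta(e)+\Delta(-e)$ is constant. If $k$ is even, the constant equals $2\,\mathbb E\Delta(\sigma(z)\epsilon)=0$. Conversely, when $k$ is even, $\mathbb E\Psi(\sigma\epsilon)$ depends on $\Psi$ only through $\Psi(e)+\Psi(-e)$. $\square$

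#### Proof of Corollary 2.1

We have $\mathbb P(\tau\le e)=\nu_e(D=1)$, which identifies the distribution of $\tau$ and proves (i). For $e<e'$,
$$
\mathbb E[Y_h(e')-Y_h(e)]=\mathbb E\big[\{Y_h^*(1)-Y_h^*(0)\}\mathbf 1\{e<\tau\le e'\}\big].
$$
This proves (ii) for bounded intervals, and dominated convergence extends it to unbounded ones.

The measures $\nu_e$ converge in total variation to limits $\nu_{\pm\infty}$ as $e\to\pm\infty$. For a Borel set $E$,
$$
\mathbb P(|\tau|=\infty,\,W\in E\mid Z=z)=\nu_{-\infty}(E\cap\{D=1\})+\nu_{+\infty}(E\cap\{D=0\}).
$$
The density of this measure with respect to the observed distribution is the conditional probability of being a non-complier. This proves (iii). $\square$

#### Proof of Proposition 2.1

Keep the notation of the proof of Theorem 2.2. The function $\delta$ decays exponentially and all derivatives of $k$ are bounded. So $H$ in (S.3) is infinitely differentiable on $\mathbb R$, and
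$$
H^{(\ell+1)}(0)=(\ell+1)\,k^{(\ell)}(0)\int x^\ell\delta(x)\,\mathrm dx,\qquad\ell\ge0 .
$$

The zeros of $H$ accumulate at zero. This is immediate if $\sigma(\cdot)$ is unbounded. Otherwise they accumulate inside $(0,\infty)$, where $H(u)=\mathbb E\Delta(\epsilon/u)$, and Lemma S.3 shows that $H$ vanishes on that half-line.

By Rolle's theorem, every derivative of $H$ vanishes at zero. So all moments of $\delta$ vanish. The Fourier transform of $\delta$ is holomorphic on a strip around the real line, hence identically zero. Conclude as in the proof of Theorem 2.2(i). $\square$

#### Proof of Theorem 2.3

(i) Let $Q(x)=\mathbb P(|A\epsilon|>x)$ and $Q_z(x)=\mathbb P(|X|>x\mid Z=z)$. Since $k$ is analytic, $\epsilon$ has unbounded support, so $Q$ is positive.

Fix $b>1$ and choose $\eta\in(0,1)$ with $(1+\eta)/(1-\eta)\le b$. Assumption 2.5 gives
$$
Q\Big(\frac{bx}{\sigma(z)}\Big)-\mathbb P(R_\eta>\eta x)\le Q_z(x)\le Q\Big(\frac{x}{b\sigma(z)}\Big)+\mathbb P(R_\eta>\eta x).
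$$
The terms involving $R_\eta$ are negligible. Hence, for all large $x$,
$$
b^{-1}Q\Big(\frac{bx}{\sigma(z)}\Big)\le Q_z(x)\le b\,Q\Big(\frac{x}{b\sigma(z)}\Big). \tag{S.5}
$$
In particular $Q_z$ is positive, and $xQ_z(x)\to0$ because $\mathbb E|A\epsilon|<\infty$.

Suppose that $r=\sigma(z')/\sigma(z)$ is smaller than $\tilde r=\tilde\sigma(z')/\tilde\sigma(z)$. Applying (S.5) in each model gives, for large $x$,
$$
Q_{z'}(x)\le b^2Q_z\big(x/(b^2r)\big),\qquad Q_z(x)\le b^2Q_{z'}(\tilde rx/b^2).
$$
Together these yield $Q_z(x)\le b^4Q_z(\theta x)$ with $\theta=\tilde r/(rb^4)$. Choose $b$ so close to one that $\theta>b^4$. Then $xQ_z(x)$ increases along a geometric sequence tending to infinity, which is a contradiction. All volatility ratios therefore agree, and the normalization gives $\sigma(\cdot)=\tilde\sigma(\cdot)$.

(ii) By part (i) and Theorem 2.1, the distribution of $X(\sigma\epsilon)/\sigma$ is identified for every $\sigma>0$. By Assumption 2.5, this variable converges almost surely to $A\epsilon$ as $\sigma\to\infty$. The limit has an atom of mass $\mathbb P(A=0)$ at zero and an absolutely continuous part with density $\mathbb P(A=1)k$. Hence $k$ is identified, and Theorem 2.2 applies.

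(iii) For a continuously differentiable $g$ with compact support, put $O_g(e)=\Psi(e)-\Psi(-e)$. This function is odd and bounded, and $|O_g(e)|\le C|e|$. Dominated convergence gives
$$
O_g'(0)=2\,\mathbb E[\nabla g(W(0))\cdot W'(0)].
$$
For $0<\gamma<1$ define
$$
L_g(\gamma)=\int_0^\infty x^{-1-\gamma}O_g(x)\,\mathrm dx,\qquad\kappa(\gamma)=\int_0^\infty x^\gamma k_-(x)\,\mathrm dx .
$$
Assumption 2.5 implies $\mathbb E|\epsilon|<\infty$. So $\kappa$ is holomorphic on $0<\operatorname{Re}\gamma<1$. As in Lemma S.2, it is not identically zero, because $k$ is not even.

By part (i) and Theorem 2.1, $\mathbb EO_g(\sigma\epsilon)=\mathbb E\tilde O_g(\sigma\tilde\epsilon)$ for all $\sigma>0$. Multiplying by $\sigma^{-1-\gamma}$ and integrating gives $\kappa L_g=\tilde\kappa\tilde L_g$. For two test functions it follows that
$$
\kappa\,\big(L_{g_1}\tilde L_{g_2}-L_{g_2}\tilde L_{g_1}\big)=0 .
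$$
The function $(1-\gamma)x^{-\gamma}$ is a probability density on $(0,1)$ that concentrates at zero as $\gamma\uparrow1$. Therefore $(1-\gamma)L_g(\gamma)\to O_g'(0)$. Letting $\gamma\uparrow1$ along points where $\kappa\ne0$, we obtain
$$
O_{g_1}'(0)\,\tilde O_{g_2}'(0)=O_{g_2}'(0)\,\tilde O_{g_1}'(0).
$$

Let $\chi$ be smooth, compactly supported and equal to one near the origin. Take $g_1$ and $g_2$ to be the coordinates corresponding to $Y_h$ and $D$, each multiplied by $\chi(\cdot/R)$. Their gradients are bounded uniformly in $R$ and converge to the coordinate vectors as $R\to\infty$. Hence
$$
\mathbb E[Y_h'(0)]\,\mathbb E[\tilde D'(0)]=\mathbb E[D'(0)]\,\mathbb E[\tilde Y_h'(0)].\qquad\square
$$

#### Proof of Proposition 2.2

(i) Let $\chi\ge0$ be smooth, supported in $[-1,1]$ and equal to one near zero. We first show that there is a smooth, compactly supported $\varphi$ with
$$
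\mathbb E\varphi(\sigma(z)\epsilon)=0\ \text{ for all }z\in\mathbf Z,\qquad\int\omega\varphi'\ne0 .
$$
If not, the functional $\varphi\mapsto\int\omega\varphi'$ would be a linear combination of the finitely many functionals $\varphi\mapsto\mathbb E\varphi(\sigma(z)\epsilon)$. Evaluate them at $\varphi(e)=e\chi(e/R)$ and let $R\to\infty$. The first tends to one and each of the others tends to zero, a contradiction.

Choose $L$ so that $\varphi$ is supported in $[-L+1,L-1]$. Let $V$ be uniform on $[-L,L]$ and let $\upsilon$ be uniform on $[0,1]$, independently. For small $\eta>0$, define two models by
$$
D(e)=V+e,\qquad Y_0(e)=\mathbf 1\big\{\upsilon\le\tfrac12\pm\eta\,\chi(V+e)\varphi(e)\big\}.
$$
Assumptions 2.3 and 2.4 hold with $S_c=c+L$. For every bounded $f$,
$$
\mathbb E\big[f(D)(Y_0-\tfrac12)\mid Z=z\big]=\pm\frac{\eta}{2L}\Big(\int f\chi\Big)\,\mathbb E\varphi(\sigma(z)\epsilon)=0 .
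$$
The models are therefore observationally equivalent. On the other hand, $\mathbb EY_0(e)=\frac12\pm\frac{\eta}{2L}\varphi(e)\int\chi$, so the average marginal effects have opposite signs.

(ii) Let $\epsilon^\dagger$ be an independent copy of $\epsilon$, included in $U$, and put $\tau^\dagger=-1/\epsilon^\dagger$. Up to null sets, the event $\{\sigma\epsilon\ge\tau^\dagger\}$ is obtained from $\{\epsilon>0\}$ by adding the first of the following events and removing the second:
$$
\{\epsilon<0<\epsilon^\dagger,\ \sigma|\epsilon\epsilon^\dagger|<1\},\qquad\{\epsilon^\dagger<0<\epsilon,\ \sigma|\epsilon\epsilon^\dagger|<1\}.
$$
These have equal probability by exchangeability. So $\mathbb P(\sigma\epsilon\ge\tau^\dagger)=\mathbb P(\epsilon>0)$ for every $\sigma>0$.

Split the dates into two groups by an independent fair coin. Set $Y^*(d)=d$ in the first group and $Y^*(d)=1-d$ in the second. In one model, the first group has threshold $\tau^\dagger$. The second group consists of always-takers with probability $\mathbb P(\epsilon>0)$ and never-takers otherwise. In the other model, exchange the two treatment rules. The observed distributions coincide, and the LATEs are $1$ and $-1$. $\square$

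### S.A.2 Proofs of the Results of Sections 3 and 4

#### Proof of Theorem 3.1 and Equation (3.2)

Absolute continuity gives
$$
Y(e)=Y^*(0)+\int_0^1Y^{*\prime}(d)\,\mathbf 1\{D(e)\ge d\}\,\mathrm dd .
$$
By monotonicity, the indicator equals $\mathbf 1\{e>\tau(d)\}$ except possibly at $e=\tau(d)$. Independence and Fubini's theorem yield
$$
m_Y(u)=c_Y+\mathbb E\int_{\mathcal C}G(u\tau(d))\,Y^{*\prime}(d)\,\mathrm dd, \tag{S.6}
$$
where $c_Y$ does not depend on $u$. The same formula holds for $m_D$ with $Y^{*\prime}$ replaced by one. A contrast removes the constants, which proves (3.2).

A density with a bounded derivative is bounded. By Assumption 3.1, (S.6) may therefore be differentiated twice under the integral on $[0,\infty)$. At zero,
$$
m_Y''(0)=-k'(0)\,\mathbb E\int_{\mathcal C}\tau(d)^2Y^{*\prime}(d)\,\mathrm dd,\qquad m_D''(0)=-k'(0)\,\mathbb E\int_{\mathcal C}\tau(d)^2\,\mathrm dd\ne0 .
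$$
This proves (3.1).

Under Assumptions 2.2–2.4, Theorem 2.1 identifies $m_Y$ and $m_D$ on $(0,\infty)$. In the lognormal case, Lemma S.3 and the identity theorem do the same, because $\mathbb EY(e)$ and $\mathbb ED(e)$ are bounded in $e$. $\square$

#### Proof of Theorem 3.2

(i) For three nodes, the quadratic coefficient of the interpolating polynomial is the second divided difference. By the mean value theorem for divided differences,
$$
w_{\lambda^*}(\tau)=-\tfrac12\tau^2k'(u\tau)
$$
for some $u\in(0,\bar u)$ depending on $\tau$. This has one strict sign on $0<|\tau|\le B$.

(ii) Fix $|\tau|\le B$ and put $f(\zeta)=G(\zeta\tau)-G(0)+k(0)\tau\zeta$. This function is holomorphic near the disc $|\zeta|\le5\bar u$, where Taylor's formula gives $|f(\zeta)|\le M\tau^2|\zeta|^2/2$. Its quadratic Taylor coefficient is $-k'(0)\tau^2/2$.

Let $P$ be the polynomial of degree less than $J$ that interpolates $f$ at $u_1,\ldots,u_J$. Interpolation reproduces affine functions, so the quadratic coefficient of $P$ is $w_{\lambda^*}(\tau)$. Hermite's remainder formula states that
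$$
f(u)-P(u)=\frac1{2\pi\mathrm i}\oint_{|\zeta|=5\bar u}\ \prod_{j=1}^J\frac{u-u_j}{\zeta-u_j}\ \frac{f(\zeta)}{\zeta-u}\,\mathrm d\zeta,\qquad|u|<5\bar u .
$$
For $|u|=\bar u$, each factor in the product has modulus at most $1/2$, and $|\zeta-u|\ge4\bar u$. Hence
$$
|f(u)-P(u)|\le2^{-J}\cdot\frac54\cdot\frac{25}2M\tau^2\bar u^2\le2^{4-J}M\tau^2\bar u^2 .
$$
Cauchy's estimate on the circle $|u|=\bar u$ bounds the quadratic coefficient of $f-P$ by $2^{4-J}M\tau^2$. The last claim follows because $2^{4-J}M<|k'(0)|/2$ under the stated condition on $J$.

(iii) If $k$ is even, then $G(x)+G(-x)=1$. Every $w_\lambda$ is then odd, so no contrast is causal.

Suppose that $k$ is not even. By analyticity, $k^{(q-1)}(0)\ne0$ for some even $q\ge2$. Write $G(x)=P(x)+x^qR(x)$, where $P$ is a polynomial of degree less than $q$. Then $R$ is real-analytic on $\mathbb R$ and $R(0)\ne0$. For each available inverse volatility $u$, define
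$$
v(u)=\big(1,u,\ldots,u^{q-1};\ \tau\mapsto u^qR(u\tau)\big)\in\mathbb R^q\times C[-B,B].
$$

A continuous linear functional on this space is a vector $a$ together with a finite signed measure $\mu$. Suppose that it annihilates all the $v(u)$. Then the real-analytic function
$$
u\mapsto\sum_{\ell<q}a_\ell u^\ell+u^q\int R(u\tau)\,\mu(\mathrm d\tau)
$$
vanishes on an infinite bounded set, hence everywhere. Its coefficient of $u^q$ is $R(0)\mu([-B,B])$, so $\mu([-B,B])=0$. The functional thus annihilates $(0;\mathbf 1)$, where $\mathbf 1$ is the constant function. By the Hahn–Banach theorem, $(0;\mathbf 1)$ lies in the closed span of the $v(u)$.

Take a finite combination close to $(0;\mathbf 1)$. The Vandermonde matrix of $q$ fixed available points is invertible. We can therefore add a small combination of those points that makes the first $q$ coordinates exactly zero. This produces $\lambda$ with
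$$
\sum_j\lambda_ju_j^\ell=0\quad(0\le\ell<q),\qquad\sup_{|\tau|\le B}\Big|\sum_j\lambda_ju_j^qR(u_j\tau)-1\Big|\le\tfrac12 .
$$
This $\lambda$ is a contrast, it annihilates $P$, and $w_\lambda(\tau)\ge\tau^q/2$ on $[-B,B]$. Since $q$ is even, it is causal. $\square$

#### Proof of Theorem 4.1

(i) By Assumption 4.1, each regime average is unbiased and has variance $O(T^{-1})$. The denominator of (3.2) is nonzero because $\lambda$ is causal and $\mathbb E\int_{\mathcal C}\tau(d)^2\,\mathrm dd>0$. The claim follows.

(ii) Let $m$ be $m_Y$ or $m_D$. Let $P_n$ be its Taylor polynomial of degree $n$ at zero, and let $\widehat P$ be the least squares fit. Write $\|\cdot\|_I$ for the supremum norm on $I$ and $\|f\|_T^2=T^{-1}\sum_tf(u_t)^2$.

*Approximation error.* By (S.2), (S.6) and the bound on the thresholds, $m$ extends to an entire function with $|m(u)|\le C\exp(C|u|^2)$. Cauchy's estimate on the circle of radius $\sqrt\ell$ bounds its $\ell$th Taylor coefficient by $(C/\ell)^{\ell/2}$. Since $(n/2)\log n\sim\log T$, for large $T$ we have
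$$
\|m-P_n\|_I\le(C/n)^{n/2}\le T^{-1/2}.
$$

*Sampling error.* Least squares projects onto a space of dimension at most $n+1$. By Assumption 4.1, the projected noise has expected squared $\|\cdot\|_T$-norm at most $C(n+1)/T$. Projection does not increase the norm of $m-P_n$. Hence
$$
\|\widehat P-P_n\|_T=O_{\mathbb P}\big(\sqrt{n/T}\big).
$$

*Extrapolation.* Let $P$ be any polynomial of degree at most $n$. Markov's polynomial inequality, $\|P'\|_I\le2n^2\|P\|_I/|I|$, shows that $|P|\ge\|P\|_I/2$ on a subinterval of length $|I|/(4n^2)$. This length exceeds $T^{-1/4}$ for large $T$. The design condition then gives $\|P\|_I\le Cn\|P\|_T$.

Bernstein's growth inequality bounds $|P|$ by $\varrho^n\|P\|_I$ inside the ellipse whose foci are the endpoints of $I$ and whose semi-axes sum to $\varrho|I|/2$. Fix $\varrho$ so that this ellipse contains the unit disc. By Cauchy's estimate, the quadratic coefficient of $P$ is at most $Cn\varrho^n\|P\|_T$ in absolute value.

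Apply this to $P=\widehat P-P_n$. The estimated quadratic coefficient differs from $m''(0)/2$ by
$$
O_{\mathbb P}\big(n^{3/2}\varrho^nT^{-1/2}\big)=O_{\mathbb P}\big(T^{-1/2+C/\log\log T}\big).
$$
Theorem 3.1 applies because a normal mixture with common variance has a bounded continuous derivative. It gives $m_D''(0)\ne0$ and $\beta_2=m_Y''(0)/m_D''(0)$, which completes the proof. $\square$
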